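# A short proof of Lin's Tame Map Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin's Tame Map Theorem says that, for $n\ge5$, every non-cyclic holomorphic self-map of the space of $n$-point subsets of $\mathbb C$ or $\mathbb P^1$ moves each subset by an affine or Möbius transformation. We give a short proof that treats both cases at once. It uses Picard's theorems and a double count. It needs no classification of homomorphisms of braid groups, no classification of functions omitting two values, and no Teichmüller theory.

## 1. Introduction

Let $X$ be $\mathbb C$ or $\mathbb P^1=\mathbb{CP}^1$, so that $\operatorname{Aut}X$ is the affine group or the Möbius group. Let $\mathcal C^n(X)$ be the manifold of $n$-point subsets of $X$. A map is *cyclic* if the induced homomorphism of fundamental groups has cyclic image.

**Theorem** (Tame Map Theorem, Lin [L, Theorem 1.4]). *Let $n\ge5$, and let $F\colon\mathcal C^n(X)\to\mathcal C^n(X)$ be holomorphic and non-cyclic. Then there is a unique holomorphic map $T\colon\mathcal C^n(X)\to\operatorname{Aut}X$ such that*
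$$F(Q)=T(Q)\,Q\qquad\text{for all }Q\in\mathcal C^n(X).$$
*If $F$ is regular, so is $T$.*

### Previous proofs

Lin's proof has four main parts.

1. The commutator subgroup of the braid group is perfect [GL], and perfect groups have no non-trivial homomorphisms to pure braid groups.
2. Artin's classification [A] of transitive homomorphisms from the braid group to the symmetric group $\mathfrak S_n$ is extended to intransitive ones. Together with part 1, this lifts $F$ to the ordered configuration space.
3. All holomorphic functions on the ordered configuration space that omit $0$ and $1$ are determined.
4. These functions are organized into a simplicial complex, whose simplices are put into normal form.

Kolay [Ko] found a short elementary proof of part 2. Chen and Salter [CS] reproved part 3 and classified holomorphic maps between ordered configuration spaces, using a rigidity theorem for pure braid groups.

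Chen and Salter also gave an independent proof of the theorem for $X=\mathbb C$, which covers targets $\mathcal C^k(\mathbb C)$ with $k\le2n$. It rests on the classification of braid group homomorphisms by Chen, Kordek and Margalit [CKM], and on theorems of Imayoshi–Shiga and Daskalopoulos–Wentworth. De Pool, Huxford, Minahan and Schillewaert [DHMS] removed the bound on $k$ by classifying irreducible homomorphisms of braid groups. We do not reprove these extensions to $k>n$. For $X=\mathbb C$ and $n=4$ the theorem fails; see [HS].

### What is new

The contribution of this paper is the proof, which bypasses all four parts above. When two points of $Q$ collide, we record only how the points of $F(Q)$ split into groups. We do this for the $n$ sides of a regular $n$-gon. A double count shows that the resulting groups are again the sides of an $n$-gon. This determines, in one step, both the monodromy of $F(Q)$ and the zeros and poles of its cross-ratios. The theorem then follows from a remark on polynomials in one variable.

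Besides basic complex analysis and covering space theory, we use:

- Picard's theorems: a holomorphic function omitting $0$ and $1$ is constant if its domain is $\mathbb C$, and is meromorphic at the puncture if its domain is a punctured disc;
- the fact that commuting elements of a free group are powers of a common element;
- the textbook description of half-twists recalled in §2.

Applying Picard's theorems to cross-ratios is Lin's idea. Describing a degeneration of points on $\mathbb P^1$ by splits is classical (see [Ke]). Our splits are an elementary substitute for the reduction curves of [CKM, DHMS], and our use of the rotation and of a cyclic generating set has a counterpart in those papers. No result of the papers mentioned so far is used below.

## 2. Half-twists and cross-ratios

Let $n\ge5$, put $U=\mathcal C^n(X)$, and let $F\colon U\to U$ be holomorphic. Take the base point $Q_0=\{\zeta^j:j\in\mathbb Z/n\}$, where $\zeta=e^{2\pi i/n}$. Put $B=\pi_1(U,Q_0)$, with loops composed from right to left.

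### Half-twists

Let $\sigma_j\in B$ exchange $\zeta^j$ and $\zeta^{j+1}$ counterclockwise along the side joining them. Let $\rho\in B$ rotate the polygon through $2\pi/n$. Call $i,j\in\mathbb Z/n$ *adjacent* if $i-j=\pm1$. For both choices of $X$, the $\sigma_j$ generate $B$ (see [Bi, Chapter 1]), and
$$\rho\sigma_j\rho^{-1}=\sigma_{j+1},\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad\text{if $i,j$ are not adjacent}.\tag{1}$$
A *half-twist* is a conjugate of $\sigma_0$.

A *collision* is a small punctured disc $t\mapsto\{q_j(t)\}$ in $U$, together with a path from $Q_0$ to it. We require that the $q_j$ extend holomorphically to $t=0$, that exactly one pair of them agree there, and that the difference of this pair, in a local coordinate on $X$, has a simple zero.

Exchanging the two colliding points counterclockwise defines an element $\sigma\in B$, and the loop around $t=0$ is $\sigma^2$. This $\sigma$ is a half-twist, because the configurations with exactly one double point form a connected set. Changing the path conjugates $\sigma$, so every half-twist comes from a collision.

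### Labels

Define the set of *labels* by
$$I=F(Q_0)\ \text{ if }X=\mathbb P^1,\qquad I=F(Q_0)\sqcup\{*\}\ \text{ if }X=\mathbb C.$$
For $a\in F(Q_0)$, let $f_a$ be the holomorphic germ at $Q_0$ with $f_a(Q)\in F(Q)$ and $f_a(Q_0)=a$. Put $f_*\equiv\infty$. These germs continue along every path in $U$. Continuation along $\gamma\in B$ takes $f_a$ to a germ $f_{\gamma a}$. This defines an action of $B$ on $I$ which fixes $*$.

### Cross-ratios

Write
$$[z,z_0,z_1,z_\infty]=\frac{(z-z_0)(z_1-z_\infty)}{(z-z_\infty)(z_1-z_0)}$$
for the Möbius function of $z$ that sends $z_0,z_1,z_\infty$ to $0,1,\infty$. The *cross-ratios of $F$* are the germs $g_{abcd}=[f_a,f_b,f_c,f_d]$, where $a,b,c,d$ are distinct labels. Each has finitely many branches on $U$, all with values in $\mathbb C\setminus\{0,1\}$. They satisfy
$$g_{cdab}=g_{abcd},\qquad g_{acbd}=1-g_{abcd},\qquad g_{adcb}=1/g_{abcd}.\tag{2}$$

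Let $K$ be the kernel of the action of $B$ on $I$. By continuation, each cross-ratio $g$ induces a homomorphism
$$g_\#\colon K\to\pi_1(\mathbb C\setminus\{0,1\}).$$

Put $N=n!$, and continue $g$ into a collision with half-twist $\sigma$. Since $\sigma^{2N}\in K$, the substitution $t=u^N$ makes $g$ a single-valued function of $u$. By Picard's theorem it is meromorphic at $u=0$. Hence **$g$ has a limit in $\mathbb P^1$ in every collision.**

The orders of $g$ and $g-1$ at $u=0$ are the winding numbers of $g_\#(\sigma^{2N})$ about $0$ and $1$. So whether the limit is $0$, $1$ or $\infty$ depends only on $\sigma$. We write "$g\to0$ at $\sigma$", and so on.

## 3. Splits

A *split* $C|D$ is an unordered partition of $I$ into two sides, each with at least two elements. Two splits *cross* if each side of one meets each side of the other.

For a half-twist $\sigma$, let $\Sigma(\sigma)$ be the set of splits $C|D$ such that
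$$g_{abcd}\to0\ \text{ at }\sigma\qquad\text{for all distinct }a,b\in C\text{ and all distinct }c,d\in D.$$
By (2), this condition is symmetric in $C$ and $D$. We call these the *splits of $\sigma$*.

**Lemma 1.** *Let $\sigma$ and $\tau$ be half-twists.*

*(a) $\Sigma(\gamma\sigma\gamma^{-1})=\gamma\,\Sigma(\sigma)$ for all $\gamma\in B$.*

*(b) $g_{abcd}\to0$ at $\sigma$ if and only if some split of $\sigma$ has $a,b$ on one side and $c,d$ on the other.*

*(c) If $\sigma$ and $\tau$ commute, no split of $\sigma$ crosses a split of $\tau$.*

*Proof.* (a) Traverse $\gamma^{-1}$ before the path of a collision. This replaces $\sigma$ by $\gamma\sigma\gamma^{-1}$. Continuing $f_{\gamma a}$ along the new path gives the same result as continuing $f_a$ along the old one.

(b) The "if" part is the definition. Conversely, suppose that $g_{abcd}\to0$ in a collision with half-twist $\sigma$. For $x\in I$, put $z_x=[f_x,f_b,f_c,f_d]$. Each $z_x$ has a limit. Let $C$ be the set of labels $x$ with $z_x\to0$, and let $D$ be its complement. Then $a,b\in C$ and $c,d\in D$. For distinct $x,y\in C$ and distinct $x',y'\in D$, the functions $1/z_{x'}$ and $1/z_{y'}$ stay bounded. By Möbius invariance of the cross-ratio,
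$$g_{xyx'y'}=[z_x,z_y,z_{x'},z_{y'}]=\frac{(z_x-z_y)(1/z_{x'}-1/z_{y'})}{(1-z_x/z_{y'})(1-z_y/z_{x'})}\longrightarrow0 .$$
So $C|D$ is a split of $\sigma$.

(c) Crossing splits would give labels $a,b,c,d$ with $g_{abcd}\to0$ at $\sigma$ and $g_{acbd}\to0$ at $\tau$. By (2), $g=g_{abcd}$ tends to $0$ at $\sigma$ and to $1$ at $\tau$. The pairs of winding numbers of $g_\#(\sigma^{2N})$ and $g_\#(\tau^{2N})$ about $0$ and $1$ are then $(p,0)$ and $(0,r)$, with $p,r>0$. But these two loops commute in a free group, so they are powers of one element. Their pairs of winding numbers must therefore be proportional, a contradiction. ∎

The next two lemmas show that a non-cyclic map has crossing splits.

**Lemma 2.** *If no two splits in $\bigcup_\sigma\Sigma(\sigma)$ cross, the union being over all half-twists, then all cross-ratios of $F$ are constant.*

*Proof.* By Lemma 1(b) and (2), a cross-ratio $g$ cannot tend to $0$ at one half-twist and to $\infty$ at another. Replacing $g$ by $1/g$ if necessary, we may assume that every branch of $g$ has a finite limit in every collision.

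Let $V(Q)$ be the finite set of values of the branches of $g$ at $Q$. Continuing a branch along $w\mapsto e^wQ$, $w\in\mathbb C$, gives an entire function that omits $0$ and $1$, hence a constant. So $V(e^wQ)=V(Q)$.

Now consider the line $Q(t)=\{\zeta^j+tv_j\}$, $t\in\mathbb C$. For a dense set of vectors $v\in\mathbb C^n$, the $v_j$ are distinct and different pairs of points meet at different values of $t$. Fix such a $v$. Near each of these finitely many values of $t$ we have a collision, so $V(Q(t))$ is bounded there. It is also bounded as $t\to\infty$, because
$$V(Q(t))=V(\{v_j+\zeta^j/t\})\qquad\text{and}\qquad\{v_j\}\in U.$$

The elementary symmetric functions of the branches of $g$ are thus bounded single-valued holomorphic functions of $t$ outside a finite set. By Liouville's theorem they are constant. So the germ $g$ is constant along a dense set of lines through $Q_0$, and hence is constant. ∎

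**Lemma 3.** *If all cross-ratios of $F$ are constant, then $F$ is cyclic.*

*Proof.* Put $G=\operatorname{Aut}X$. By hypothesis, on the universal cover of $U$ there is a holomorphic map $A$ to $G$ with $f_a=A(a)$ for all $a\in F(Q_0)$. So $F$ factors through $G/\Gamma$, where $\Gamma$ is the finite stabilizer of $F(Q_0)$.

If $X=\mathbb C$, then $\Gamma$ is a group of rotations about the centroid of $F(Q_0)$. Hence $G/\Gamma\cong\mathbb C^*\times\mathbb C$, whose fundamental group is cyclic.

If $X=\mathbb P^1$, then $\pi_1(G/\Gamma)$ is isomorphic to the preimage of $\Gamma$ in the simply connected group $\mathrm{SL}_2(\mathbb C)$. Let $M_j\in\mathrm{SL}_2(\mathbb C)$ be the image of $\sigma_j$. It suffices to show that all $M_j$ are equal. They are conjugate, so this is clear if $M_0$ is scalar. Otherwise $M_2$ and $M_3$, which commute with $M_0$, are polynomials in $M_0$ and so commute with each other. By (1), all the $M_j$ then commute. The image of $B$ is thus abelian, and (1) gives $M_{j+1}=M_j$. ∎

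## 4. The count

**Proposition.** *Let $F$ be non-cyclic. The points of $F(Q_0)$ can be numbered by $\mathbb Z/n$ so that each $\sigma_j$ acts on $I$ as the transposition $(j\ \,j{+}1)$ and has exactly one split, namely $\{j,j+1\}\,|\,\mathrm{rest}$.*

*Proof.* Put $\Sigma_j=\Sigma(\sigma_j)$ and $\Sigma=\bigcup_j\Sigma_j$. By Lemma 1(a), $\rho\,\Sigma_j=\Sigma_{j+1}$.

**Step 1. There is $s\in\Sigma_0$ such that $s,\rho s,\dots,\rho^{n-1}s$ are distinct.**

Suppose not. Then every $s\in\Sigma_i$ is fixed by some $\rho^h$ with $0<h<n$, and so it also lies in $\Sigma_{i-h}$ and $\Sigma_{i+h}$.

Given $j$, some $l\in\{i-h,i,i+h\}$ is not adjacent to $j$. Indeed, if all three lay in $\{j-1,j+1\}$, we would have $h\equiv-h\equiv\pm2\pmod n$, and $n$ would divide $4$. Since $s\in\Sigma_l$ and $\sigma_j$ commutes with $\sigma_l$, Lemma 1 shows that $\sigma_j^{\pm1}s\in\Sigma_l$ and that $s$ crosses no member of $\Sigma_j$.

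Thus $\Sigma$ is $B$-invariant and no two of its members cross. By Lemma 1(a), it contains the splits of all half-twists. Lemmas 2 and 3 now show that $F$ is cyclic, a contradiction.

**Step 2. These $n$ splits cut off the sides of an $n$-gon.**

Write $s=C|D$ with $|C|\le|D|$. For $0\le j<n$, put $s_j=\rho^js\in\Sigma_j$ and $C_j=\rho^jC$. From now on we read these indices modulo $n$.

The sets $C_j$ are distinct and have the same size, which is at most $|I|/2$. If two of them meet, then neither contains the other and their union is not $I$, so the corresponding splits cross. By Lemma 1(c), two different sets $C_i,C_j$ can therefore meet only when $i,j$ are adjacent.

Hence each label lies in at most two of the $C_j$. The label $*$ lies in none, since $\rho$ fixes it. Counting incidences with the $n$ points of $F(Q_0)$ gives
$$2n\ \le\ n\,|C|\ =\ \sum_j|C_j|\ \le\ 2\,|F(Q_0)|\ =\ 2n.\tag{3}$$
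So $|C|=2$, and each point of $F(Q_0)$ lies in exactly one of the $n$ sets $C_{j-1}\cap C_j$. Each of these sets has at most one point, and therefore has exactly one. Give that point the number $j$. Then $C_j=\{j,j+1\}$.

**Step 3. There are no other splits.**

Let $s'\in\Sigma_0$. Any split that separates $j$ from $j+1$ crosses $s_j$. By Lemma 1(c), $s'$ can do so only for $j=\pm1$. Hence $s'$ has $\{0,1\}$ on one side and $\{2,\dots,n-1\}$ on the other.

If $s'\ne s$, it follows that $X=\mathbb C$ and that one side of $s'$ is $\{0,1,*\}$. Then $\rho^2s'\in\Sigma_2$ has the side $\{2,3,*\}$. The labels $*,0,2,4$ show that $s'$ and $\rho^2s'$ cross, contrary to Lemma 1(c). So $\Sigma_0=\{s\}$, and therefore $\Sigma_j=\{s_j\}$ for all $j$.

**Step 4. The action on labels.**

If $i,j$ are not adjacent, then $\sigma_i$ fixes $s_j$ by Lemma 1(a). So it preserves $C_j$, the only two-element side of $s_j$. The pairs $C_{i+2},\dots,C_{i+n-2}$ are the edges of a path with $n-3\ge2$ edges. Since $\sigma_i$ preserves each edge, it fixes all $n-2$ vertices of this path.

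Thus $\sigma_i$ acts either as $(i\ \,i{+}1)$ or trivially. If it acted trivially, so would its conjugates, and hence all of $B$. This is impossible because $\rho s\ne s$. ∎

## 5. Proof of the Theorem

Consider the two $n$-sheeted coverings of $U$
$$E=\{(Q,z):z\in Q\},\qquad E_F=\{(Q,w):w\in F(Q)\}.$$
By the Proposition, the bijection $\zeta^j\mapsto j$ between their fibres over $Q_0$ is $B$-equivariant. It therefore extends to a holomorphic isomorphism of coverings $\phi\colon E\to E_F$, that is, to a family of bijections $\phi_Q\colon Q\to F(Q)$. We show that each $\phi_Q$ is the restriction of an element of $\operatorname{Aut}X$.

**Existence.** On the space of ordered configurations $(q_j)_{j\in\mathbb Z/n}$, the germs $f_j$ extend to the single-valued maps $f_j=\phi_Q(q_j)$. Put $q_*=\infty$. If $q_i$ collides with $q_j$, the corresponding half-twist $\gamma\sigma_0\gamma^{-1}$ exchanges $i$ and $j$. So $\gamma\{0,1\}=\{i,j\}$, and by Lemma 1(a) its only split is $\{i,j\}\,|\,\mathrm{rest}$.

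Fix distinct labels $b,c,d$, taking $d=*$ if $X=\mathbb C$. Let $a$ be any other label. Freeze all the points except $q_a$, and regard $g=g_{abcd}$ as a function of the coordinate
$$\lambda=[q_a,q_b,q_c,q_d].$$
It is holomorphic and omits $0$ and $1$ outside a finite set, so by Picard's theorem it is rational.

Each puncture with $\lambda\ne\infty$ is a collision of $q_a$ with a point $q_x$, where $x\ne d$. Its only split is $\{a,x\}\,|\,\mathrm{rest}$. By Lemma 1(b) and (2), the value of $g$ there is finite, equals $0$ exactly when $x=b$, and equals $1$ exactly when $x=c$.

So $g$ is a polynomial in $\lambda$ with
$$g^{-1}(0)=\{0\},\qquad g^{-1}(1)=\{1\}.$$
The first condition, together with $g(1)=1$, gives $g=\lambda^m$. The second then gives $m=1$. Therefore
$$[f_a,f_b,f_c,f_d]=[q_a,q_b,q_c,q_d]\qquad\text{for all }a.$$

It follows that the Möbius transformation $T$ sending $q_b,q_c,q_d$ to $f_b,f_c,f_d$ sends every $q_a$ to $f_a$. It depends holomorphically on the configuration, and it fixes $\infty$ if $X=\mathbb C$. It is the only Möbius transformation extending $\phi_Q$, so it does not depend on the ordering of $Q$. We obtain a holomorphic map $T\colon U\to\operatorname{Aut}X$ with $F(Q)=T(Q)Q$.

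**Uniqueness.** Another such map $T'$ gives another isomorphism of coverings $E\to E_F$. Over $Q_0$, it differs from $\phi$ by a permutation that commutes with the monodromy group $\mathfrak S_n$ of $E$. That permutation is trivial, so the two isomorphisms coincide. Hence $T'(Q)$ and $T(Q)$ agree on $Q$, and so they are equal.

**Regularity.** If $F$ is regular, then $E$ and $E_F$ are finite étale covers of the variety $U$. The graph of $\phi$ is a connected component of $E\times_UE_F$. It is therefore a subvariety, finite étale of degree one over $E$, and so $\phi$ is regular. Hence $T$ is regular on the ordered configuration space. Being $\mathfrak S_n$-invariant, it is regular on the quotient $U$. ∎

## 6. By-products

The converse of the theorem is immediate. If $F(Q)=T(Q)Q$, then $E_F\cong E$, so $F_*(B)$ surjects onto $\mathfrak S_n$ and $F$ is non-cyclic.

The same argument also gives Lin's companion results on cyclic holomorphic maps.

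**Corollary.** *Let $n\ge5$ and $k\ge\dim\operatorname{Aut}X$. A holomorphic map $F\colon\mathcal C^n(X)\to\mathcal C^k(X)$ is cyclic if and only if its image lies in one orbit of $\operatorname{Aut}X$. This is always the case when $k<n$.*

*Proof.* With $N=k!$, nothing before (3) uses $k=n$. For a non-cyclic $F$, the count (3) gives $2n\le2k$. So $F$ is cyclic when $k<n$.

If the image lies in one orbit, each cross-ratio takes finitely many values and so is constant. By Lemma 3, $F$ is cyclic.

Conversely, suppose that $F$ is cyclic. Each $g_\#$ factors through $F_*(K)$, which is abelian. So the proof of Lemma 1(c) applies to every pair of half-twists. By Lemma 2 all cross-ratios are constant, and hence the image lies in one orbit. ∎
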